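# Global Identification and Convex Estimation of Short Panel Vector Autoregressions

Claude

*Autonomous unpublished manuscript*

**Abstract**

In a dynamic panel with fixed effects and few periods, the bias of the profile score can be computed exactly and subtracted. The resulting equations have several roots, and rules known to select the right one are confined to the scalar first-order model. We solve the selection problem for vector autoregressions of any dimension and order, with covariates, arbitrary initial conditions and unrestricted autoregressive roots. At most one root of the recentered score satisfies a certain matrix inequality, and in the population that root is the true parameter. Consequently, the model is globally identified if and only if the demeaned regressors are not collinear. The root can be computed by a semidefinite program, whose solution exists and is unique even when the score has no root. The resulting estimator converges uniformly at the minimax rate $N^{-1/4}$, and at rate $N^{-1/2}$ unless the data contain a driftless random walk. We also show that looking for a local maximum of the adjusted likelihood in an ellipsoid around the within estimator does not isolate the true value in higher-order models.

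## 1 Introduction

When each individual in a panel has its own intercept and is observed only a few times, maximum likelihood estimation of the common parameters is generally inconsistent (Neyman and Scott, 1948). In autoregressions this is the bias of the within estimator found by Nickell (1981). The expectation of the profile score does not involve the intercepts, so it can be subtracted, following the general prescription of McCullagh and Tibshirani (1990). The estimators of Lancaster (2002), Bun and Carree (2005), Dhaene and Jochmans (2016) and Breitung, Kripfganz and Hayakawa (2022) all solve versions of the resulting equations. They need no assumption on the initial conditions. They also avoid the instruments of Holtz-Eakin, Newey and Rosen (1988) and Arellano and Bond (1991), which can lose their relevance at unit roots.

An unbiased estimating equation does not by itself give a consistent estimator. Dhaene and Jochmans (2016) show that the recentered score has multiple zeros, and that the likelihood obtained by integrating it has its global maximum at infinity. They propose to look for a local maximum in an ellipsoid centered at the within estimator. For the scalar first-order model, they show that this rule isolates the true value asymptotically. Kruiniger (2026) proves uniqueness in finite samples for that model and derives the $N^{-1/4}$ limit theory at the unit root. To our knowledge, no rule has been proved to work in general for higher-order or vector autoregressions.

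The underlying question is one of global identification, and it also arises for other estimators. Binder, Hsiao and Pesaran (2005) develop a transformed likelihood for first-order vector autoregressions, and Juodis (2018) shows that its unrestricted version can violate global identification in three-wave panels. For the scalar first-order model, Bun, Carree and Juodis (2017) study the two modes of that likelihood and the effect of requiring a variance component to be nonnegative. That requirement is the closest precursor of the matrix inequality used here. Bai and Mones (2025) prove global identification of the scalar first-order model from five waves, allowing error variances that change over time. Hayakawa and Yamagata (2026) treat a wider class of models, but their identification results are local.

This paper settles the selection and identification problems for every dimension, every lag order and every panel length $T\ge2$, when the error covariance is constant over time. There are four results. *First*, the true parameter is the only root of the limiting recentered score that satisfies a matrix inequality. This gives a necessary and sufficient condition for global identification. *Second*, the root can be found by one semidefinite program, which has a unique solution for every positive definite sample moment matrix. *Third*, the resulting estimator attains the minimax rate uniformly over stable, unit root, cointegrated and explosive models, and we characterize exactly when the Jacobian of the recentered score is singular. *Fourth*, the ellipsoid can contain arbitrarily many spurious local maxima, even in a stable second-order model.

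Section 2 sets out the model and the recentered score. Section 3 contains the selection and identification results, Section 4 the rates of convergence, and Section 5 the counterexamples. Section 6 concludes. Auxiliary results are in Appendix A and proofs in Appendix B.

We write $\langle A,B\rangle=\operatorname{tr}(A'B)$, $\|\cdot\|$ for the associated norm, and $\preceq$ for the positive semidefinite order. The $T$-vector of ones is $\iota$, the $t$-th unit vector is $e_t$, and $M=I_T-\iota\iota'/T$. The lag matrix $L$ is the $T\times T$ matrix with ones on its first subdiagonal and zeros elsewhere. When a $T\times T$ matrix multiplies a block matrix, it stands for its Kronecker product with an identity matrix.

## 2 Preliminaries

### 2.1 The model

For $i=1,\dots,N$ and $t=1,\dots,T$, with $T\ge2$ fixed, let
$$
y_{it}=\Phi_1y_{i,t-1}+\dots+\Phi_py_{i,t-p}+Bx_{it}+\alpha_i+\varepsilon_{it}, \tag{2.1}
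$$
where $y_{it}\in\mathbb R^m$, $x_{it}\in\mathbb R^k$, $p\geq1$ and $k\ge0$. The initial values $y_{i,1-p},\dots,y_{i0}$ are observed. The covariates may include time dummies.

**Assumption 1.** The effects, initial values, covariates and errors are i.i.d. across $i$, with finite second moments. The errors have mean zero and are uncorrelated with the effects, the initial values and the covariates of all periods. Also, $\mathrm E(\varepsilon_{it}\varepsilon_{is}')=1\{s=t\}\Sigma$, with $\Sigma\succ0$.

The parameter is $\theta=(\Phi_1,\dots,\Phi_p,B,\Sigma)$, with true value $\theta_0$. The roots of $\Phi(z)=I_m-\sum_j\Phi_jz^j$ are unrestricted, and so is the joint distribution of effects, initial values and covariates.

Let $w_{it}=(y_{it}',y_{i,t-1}',\dots,y_{i,t-p}',x_{it}')'$, a vector of length $n=m(p+1)+k$. Its last $n-m$ entries are the regressors. Define the within moment matrices
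$$
Q_i=\sum_{s,t=1}^TM_{st}w_{is}w_{it}',\qquad \hat Q=\frac1N\sum_{i=1}^NQ_i,\qquad Q_0=\mathrm E(Q_i).
$$

**Assumption 2.** The block of $Q_0$ corresponding to the regressors is nonsingular.

This is the condition for the within estimator to be defined in the population.

### 2.2 The recentered score

Put
$$
\Pi=(I_m,-\Phi_1,\dots,-\Phi_p,-B),\qquad \Omega_\theta=\Pi'\Sigma^{-1}\Pi .
$$
The matrix $\Omega_\theta$ belongs to the convex cone $\mathcal C$ of $n\times n$ positive semidefinite matrices whose leading $m\times m$ block $\Omega_{yy}$ is nonsingular. It will be essential to work on the whole of $\mathcal C$, and not only with matrices of rank $m$.

Let $E_t$ be the $n\times mT$ matrix that maps $u=(u_1',\dots,u_T')'$ to $(u_t',\dots,u_{t-p}',0')'$, where $u_s=0$ for $s\le0$. Define
$$
K(\Omega)=\sum_{t=1}^TE_t'\Omega E_t,\qquad V(\Gamma)=\sum_{s,t=1}^TM_{st}E_s\Gamma E_t',\qquad U(\Omega)=V\big(K(\Omega)^{-1}\big). \tag{2.2}
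$$
The maps $K$ and $V$ are linear and preserve the order $\preceq$, and $K(\Omega)\succ0$ on $\mathcal C$ (Lemma A.1). The matrix $U(\Omega_\theta)$ is the within moment matrix that the errors alone would generate. We write $\Omega_0$ for $\Omega_{\theta_0}$.

**Lemma 2.1.** *Suppose Assumption 1 holds.*

(i) *$Q_0=U(\Omega_0)+Z_0$, where $Z_0\succeq0$ and $\Pi_0Z_0=0$.*

(ii) *Assumption 2 is equivalent to $Q_0\succ0$. If $T\ge p+1$, it holds whenever $k=0$ or the covariate block of $Q_0$ is nonsingular.*

With the effects profiled out, the average Gaussian log-likelihood is $-\frac T2\log\det\Sigma-\frac12\langle\hat Q,\Omega_\theta\rangle$. Its score is an affine function of $\Pi\hat Q\Pi'$ and of the last $n-m$ columns of $\Pi\hat Q$. By Lemma 2.1, the expectation of $\Pi\hat Q$ under $\theta$ is $\Pi U(\Omega_\theta)$, whatever the effects and initial values are. The recentered score therefore vanishes if and only if
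$$
\Pi\,\big(Q-U(\Omega_\theta)\big)=0, \tag{2.3}
$$
with $Q=\hat Q$. We call any solution of (2.3) a *root*.

Lemma 2.1 also shows that, at $Q=Q_0$, the true parameter satisfies
$$
U(\Omega_\theta)\preceq Q. \tag{2.4}
$$
In words, the errors cannot account for more within variation than is observed. We call a root *admissible* if it satisfies (2.4).

**Example 2.1 (Three waves).** Let $T=2$, $p=1$ and $k=0$. Let $S$ be the second moment matrix of $y_{i1}-y_{i0}$. Let $\bar\Phi$ and $\Xi$ be the coefficient and the residual second moment matrix in the regression of $y_{i2}-y_{i1}$ on $y_{i1}-y_{i0}$. Then (2.3) reads $\Phi_1=\bar\Phi+\Sigma S^{-1}$ and
$$
\big(I-S^{-1/2}\Sigma S^{-1/2}\big)^2=I-S^{-1/2}\Xi S^{-1/2}.
$$
If the right side has $m$ distinct eigenvalues in $(0,1)$, there are $2^m$ roots, one for each symmetric square root. At a root, (2.4) reduces to $\Sigma\preceq S$, which selects the positive semidefinite square root. If the right side has a negative eigenvalue, there is no root.

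## 3 Root Selection

### 3.1 Monotonicity

In general (2.3) has no closed form solution. What replaces the uniqueness of the positive square root is the monotonicity of the map $-U$. Let $d=m(T-1)$ and, for $\Omega_1,\Omega_2\in\mathcal C$,
$$
D(\Omega_1,\Omega_2)=\langle U(\Omega_1),\Omega_2\rangle+\langle U(\Omega_2),\Omega_1\rangle-2d .
$$

**Proposition 3.1.** *For all $\Omega\in\mathcal C$, $\langle U(\Omega),\Omega\rangle=d$. For all $\Omega_1,\Omega_2\in\mathcal C$,*
$$
D(\Omega_1,\Omega_2)=-\langle U(\Omega_1)-U(\Omega_2),\Omega_1-\Omega_2\rangle\ge0,
$$
*with equality if and only if $K(\Omega_1)=K(\Omega_2)$.*

The proof rests on the fact that $M$ is a Toeplitz matrix. It is therefore the sum of a polynomial in $L$ and its transpose, and polynomials in $L$ commute with every lag operator.

### 3.2 The semidefinite program

For a given $Q\succ0$, consider the problem
$$
\text{minimize }\ \langle Q,\Omega\rangle\quad\text{subject to}\quad \Omega\in\mathcal C,\quad U(\Omega)\preceq Q. \tag{3.1}
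$$
At $\Omega=\Omega_\theta$ and $Q=\hat Q$, the objective is the weighted within sum of squared residuals. By taking a Schur complement, (3.1) is equivalent to minimizing $\langle Q,\Omega\rangle$ over symmetric matrices $\Omega$ and $\Gamma$ subject to
$$
\Omega\succeq0,\qquad \begin{pmatrix}K(\Omega)&I\\ I&\Gamma\end{pmatrix}\succeq0,\qquad V(\Gamma)\preceq Q .
$$
This is a semidefinite program whose size does not depend on $N$.

Any $\Omega\in\mathcal C$ determines a parameter value through $\Sigma=\Omega_{yy}^{-1}$ and $\Pi=\Omega_{yy}^{-1}\Omega_{y\cdot}$, where $\Omega_{y\cdot}$ denotes the first $m$ rows of $\Omega$.

**Theorem 1.** *Let $Q$ be any $n\times n$ positive definite matrix.*

(i) *Problem (3.1) has a unique solution $\Omega(Q)$, and its value is $d$. The solution is the only $\Omega\in\mathcal C$ such that $Q-U(\Omega)\succeq0$ and $\Omega\,(Q-U(\Omega))=0$.*

(ii) *Let $\theta(Q)$ be the parameter value determined by $\Omega(Q)$. If $\Omega(Q)$ has rank $m$, then $\theta(Q)$ is the unique admissible root. Otherwise there is no admissible root.*

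Our estimator is $\hat\theta=\theta(\hat Q)$, defined arbitrarily if $\hat Q$ is singular. It involves no starting value or tuning parameter, and no restriction on the autoregressive roots. It remains defined when the recentered score has no zero. That case matters in practice: Kruiniger (2026) shows that, at a unit root, the adjusted likelihood can lack a local maximum with a probability that does not vanish as $N$ grows.

### 3.3 Identification

**Theorem 2.** *Suppose Assumption 1 holds.*

(i) *If Assumption 2 holds, then $\Omega(Q_0)=\Omega_0$ and $\theta(Q_0)=\theta_0$. Hence every model satisfying Assumption 1 that generates the same $Q_0$ has the same $\theta_0$.*

(ii) *If Assumption 2 fails, then $\theta_0$ is not identified, even from the full distribution of the data.*

There is no exceptional set of parameter values. For example, by Lemma 2.1(ii), every model without covariates is globally identified once $T\ge p+1$. This includes pure random walks and models in which the initial values and effects are all zero.

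## 4 Rates of Convergence

### 4.1 The uniform rate

For $c\ge1$, let $\mathcal P_c$ be the class of models that satisfy Assumption 1, $c^{-1}I\preceq Q_0\preceq cI$ and $\mathrm E\|Q_i\|^2\le c$. The constants in the next theorem depend only on $c,m,p,k$ and $T$.

**Theorem 3.**

(i) *There is a constant $C$ such that, for every model in $\mathcal P_c$ and every symmetric $Q$ with $\|Q-Q_0\|\le1/(2c)$,*
$$
\|\theta(Q)-\theta_0\|\le C\,\|Q-Q_0\|^{1/2}.
$$
*Consequently, there is a constant $C'$ such that, for all $a>0$ and all $N$,*
$$
\sup_{\mathcal P_c}\Pr\big(\|\hat\theta-\theta_0\|>aN^{-1/4}\big)\le C'(a^{-4}+N^{-1}).
$$

(ii) *If $c$ is large enough, there is $a>0$ such that, for every $N$ and every estimator $\check\theta$,*
$$
\sup_{\mathcal P_c}\Pr\big(\|\check\theta-\theta_0\|\ge aN^{-1/4}\big)\ge\tfrac14 .
$$

The deterministic bound in (i) does not use the condition on $\mathrm E\|Q_i\|^2$, so $\hat\theta$ is strongly consistent under Assumptions 1 and 2 alone. Part (ii) is a minimax version of the second-order identification known in the scalar first-order model (Kruiniger, 2013, 2026). Part (i) shows that no combination of lags, dimensions and unit roots makes the rate any worse.

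### 4.2 The parametric rate

The slow rate has a single cause, which the next assumption excludes.

**Assumption 3.** There are no vectors $b\in\mathbb R^n$ and $v\in\mathbb R^m\setminus\{0\}$ such that $b'(w_{it}-w_{i,t-1})=v'\varepsilon_{it}$ almost surely for $t=2,\dots,T$.

Thus no linear combination of the observables is a driftless random walk in the model's errors.

Let $s(\theta,Q)$ stack the last $n-m$ columns of $\Pi(Q-U(\Omega_\theta))$ and the distinct entries of $\Pi(Q-U(\Omega_\theta))\Pi'$. Then $s(\theta,Q)=0$ is a square system equivalent to (2.3). Let $\mathcal J(\theta,Q)$ be its Jacobian with respect to $\theta$, and let $\mathcal J_0=\mathcal J(\theta_0,Q_0)$. Define the one-step estimator
$$
\tilde\theta=\hat\theta-\mathcal J(\hat\theta,\hat Q)^{-1}s(\hat\theta,\hat Q).
$$

**Theorem 4.** *Suppose Assumptions 1 and 2 hold and $\mathrm E\|Q_i\|^2<\infty$.*

(i) *$\mathcal J_0$ is nonsingular if and only if Assumption 3 holds.*

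(ii) *Under Assumption 3, $\hat\theta-\theta_0=O_p(N^{-1/2})$ and*
$$
\sqrt N(\tilde\theta-\theta_0)\to_d\mathrm N\big(0,\ \mathcal J_0^{-1}\operatorname{var}\{s(\theta_0,Q_i)\}\,\mathcal J_0^{-1\prime}\big).
$$

(iii) *If $\operatorname{rank}Z_0=n-m$, then Assumption 3 holds and $\hat\theta=\tilde\theta$ with probability tending to one.*

The rank condition in (iii) says that the effects, initial values and covariates would generate noncollinear regressors even without errors. Assumption 3 is easy to check when the panel is slightly longer than the lag order.

**Proposition 4.1.** *Suppose Assumption 1 holds and $T\ge p+2$. Then Assumption 3 holds if $\det\Phi(1)\ne0$. If $k=0$, it fails if and only if some $v\ne0$ satisfies $v'\Phi(1)=0$ and $v'\alpha_i=0$ almost surely.*

## 5 Local Maxima of the Adjusted Likelihood

We now show that admissibility cannot be replaced by the usual second-order condition. Let $m=1$, write $\rho=(\Phi_1,\dots,\Phi_p)'$, and let $q(\rho)=\min_B\Pi Q\Pi'$. The roots of (2.3) correspond to the stationary points of the adjusted profile log-likelihood of Dhaene and Jochmans (2016),
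$$
l_{\mathrm a}(\rho)=-\frac{T-1}2\log q(\rho)+h(\rho),\qquad h(\rho)=\operatorname{tr}\Big(M\log\Big(I-\sum_{j=1}^p\rho_jL^j\Big)\Big). \tag{5.1}
$$
We have written the adjustment in the trace-logarithm form that Martellosio and Hillier (2020, Proposition 3.1) give for spatial autoregressions. Here the logarithm is a finite power series.

The unadjusted log-likelihood is concave on the ellipsoid
$$
\mathcal E=\{\rho:q(\rho)\le2\min q\},
$$
which is centered at the within estimator. The rule of Dhaene and Jochmans looks for a local maximum of $l_{\mathrm a}$ in $\mathcal E$.

**Theorem 5.** *There are constants $c_0>0$ and $T_0$ with the following property. Let $T\ge T_0$, and let either* (a) *$p=2$ and $k=1$, or* (b) *$p=T+3$ and $k=0$. Then there is a stable Gaussian model satisfying Assumptions 1 and 2 for which, at $Q=Q_0$, the function $l_{\mathrm a}$ has at least $c_0T$ local maximizers in the interior of $\mathcal E$, all with values above $l_{\mathrm a}(\rho_0)$. The same holds at $Q=\hat Q$ with probability tending to one. Choosing the highest local maximum in $\mathcal E$ gives an inconsistent estimator.*

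The examples use strong covariates or widely dispersed initial values, and the spurious maxima lie at mildly explosive parameter values. They show that the rule is not valid in general, not that it often fails in applications. By Theorem 2, none of the spurious maxima of the limiting criterion is admissible.

## 6 Conclusions

The recentered score of a short panel vector autoregression has at most one root that is compatible with the observed within variation. This fact reduces global identification to the absence of collinearity. Its extension to matrices of higher rank turns the search for the root into a convex problem, and yields an estimator that converges uniformly at the minimax rate.

The argument uses the Toeplitz structure of the within transformation, and hence the constancy of the error covariance over time. We do not know whether it extends to time-varying covariances, which Bai and Mones (2025) allow in the scalar first-order model. We make no claim of efficiency, and we have not studied finite sample performance.

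## Appendix A Auxiliary results

Partition any matrix with $n$ columns as $A=(A^{(0)},\dots,A^{(p)},A^{(x)})$, conformably with $w_{it}$. Boldface denotes the block lower triangular Toeplitz matrix
$$
\mathbf A=\sum_{j=0}^pL^j\otimes A^{(j)},
$$
whose $t$-th block row is $AE_t$. Matrices of this form commute with polynomials in $L$. Put
$$
R=\tfrac12I+L+\dots+L^{T-1},\qquad J=\tfrac12I-R/T .
$$
Then $R+R'=\iota\iota'$, $J+J'=M$ and $\operatorname{tr}J=(T-1)/2$.

Call a coordinate of $w_{it}$ *inner* if it belongs to $y_{i,t-j}$ with $j\le\min(p,T-1)$, and *outer* otherwise. Subscripts $\mathrm I$ and $\mathrm O$ denote the corresponding blocks. The outer rows and columns of $U(\Omega)$ are zero.

**Lemma A.1.** *Let $\Omega=A'A$ and $K=K(\Omega)$.*

(i) *$K=\mathbf A'\mathbf A$, and $K\succ0$ if and only if $\Omega_{yy}\succ0$.*

(ii) *$\mathbf A'M\mathbf A=KJ+J'K$.*

(iii) *$A_1V(\Gamma)A_2'=\sum_{s,t}M_{st}[\mathbf A_1\Gamma\mathbf A_2']_{st}$. If $A_1$ and $A_2$ have the same size, its trace is $\operatorname{tr}(M\mathbf A_1\Gamma\mathbf A_2')$.*

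(iv) *$K-L'KL=E_T'\Omega E_T$. In particular, $K$ determines $\Omega_{\mathrm{II}}$.*

(v) *$\|MF\|=\|FM\|$ for every block lower triangular Toeplitz matrix $F$.*

**Proof.** Parts (i) and (iii) follow from the block rows of $\mathbf A$, whose diagonal blocks equal $A^{(0)}$. For (ii), write $M=J+J'$ and use $J\mathbf A=\mathbf AJ$. Part (iv), a displacement identity in the sense of Kailath, Kung and Morf (1979), follows from $E_tL=E_{t-1}$ with $E_0=0$. For (v), $\|MF\|^2=2\operatorname{tr}(F'JF)=2\operatorname{tr}(F'FJ)=\|FM\|^2$. ∎

**Lemma A.2.** *Let $\Omega\in\mathcal C$ and $Q\succ0$.*

(i) *If $U(\Omega)\preceq Q$, then $\Omega_{yy}\succeq(1-1/T)Q_{yy}^{-1}$.*

(ii) *If $\Omega(Q-U(\Omega))=0$, then $\Omega_{\cdot\mathrm O}=-\Omega_{\cdot\mathrm I}Q_{\mathrm{IO}}Q_{\mathrm{OO}}^{-1}$.*

**Proof.** The last diagonal block of $K(\Omega)$ is $\Omega_{yy}$, so $K(\Omega)^{-1}\succeq e_Te_T'\otimes\Omega_{yy}^{-1}$. Applying $V$ and taking the leading block gives $Q_{yy}\succeq(1-1/T)\Omega_{yy}^{-1}$, which is (i). The outer columns of the equation in (ii) read $\Omega_{\cdot\mathrm I}Q_{\mathrm{IO}}+\Omega_{\cdot\mathrm O}Q_{\mathrm{OO}}=0$. ∎

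**Lemma A.3.** *For every symmetric $mT\times mT$ matrix $S$, there is a symmetric $H$ with $\|S-\iota\iota'\otimes H\|\le2\|MS\|$.*

**Proof.** With $P=I-M$, the matrix $PSP$ has the form $\iota\iota'\otimes H$, and $S-PSP=MS+PSM$. ∎

## Appendix B Proofs

**Proof of Lemma 2.1.** Drop the index $i$, and let $A_0=\Sigma_0^{-1/2}\Pi_0$. Let $u$ solve (2.1) with the same errors but with zero effects, initial values and covariates. Then $\mathbf A_0u$ has identity covariance matrix, so $\mathrm E(uu')=K(\Omega_0)^{-1}$.

The vector $g_t=w_t-E_tu$ is a linear function of the effects, initial values and covariates. It is therefore uncorrelated with $u$, and it satisfies $\Pi_0g_t=\alpha$. Part (i) follows with $Z_0=\mathrm E\sum_{s,t}M_{st}g_sg_t'$.

For (ii), let $b$ be a row vector with $bQ_0b'=0$. Then $bU(\Omega_0)b'=0$, so $M\mathbf b=0$ by Lemma A.1(iii). Suppose $j\le T-1$ is the smallest lag with $b^{(j)}\ne0$. Block column $T-j$ of $\mathbf b$ is then $e_T\otimes b^{(j)}$, which $M$ does not annihilate. Hence $b$ vanishes on all inner coordinates. These include the first $m$ coordinates, and they include all lags when $T\ge p+1$. Both claims follow. ∎

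**Proof of Proposition 3.1.** Write $\Omega_j=A_j'A_j$, $K_j=K(\Omega_j)$ and $K_j^M=\mathbf A_j'M\mathbf A_j=K_jJ+J'K_j$. By Lemma A.1(iii),
$$
\langle U(\Omega_1),\Omega_2\rangle=\operatorname{tr}(K_1^{-1}K_2^M).
$$
When $\Omega_1=\Omega_2$, this equals $2m\operatorname{tr}J=d$.

Let $\Delta=K_1^{-1}-K_2^{-1}$, so that $\Delta K_1\Delta=K_1^{-1}-2K_2^{-1}+K_2^{-1}K_1K_2^{-1}$. Since $K_2^{-1}K_2^MK_2^{-1}=JK_2^{-1}+K_2^{-1}J'$, we have
$$
\operatorname{tr}(K_2^MK_2^{-1}K_1K_2^{-1})=\operatorname{tr}\big(K_2^{-1}(K_1J+J'K_1)\big)=\langle U(\Omega_2),\Omega_1\rangle .
$$
Therefore
$$
D(\Omega_1,\Omega_2)=\operatorname{tr}(K_2^M\Delta K_1\Delta)=\|M\mathbf A_2\Delta K_1^{1/2}\|^2\ge0, \tag{B.1}
$$
and $D=0$ if $K_1=K_2$.

Conversely, suppose $D=0$ and $\Delta\ne0$. By (B.1) and the symmetry of $D$, $M\mathbf A_j\Delta=0$ for $j=1,2$. Write $\Delta=XHX'$, with $X$ of full column rank and $H$ nonsingular. Then $\mathbf A_jX=\iota\otimes v_j$. The first block row gives $v_j=A_j^{(0)}X_1$, where $X_1$ is the first block of $X$.

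Put $\tilde X=e_T\otimes X_1$ and $P_j=v_j'v_j$. Since $\mathbf A_j\tilde X=e_T\otimes v_j$,
$$
X'K_jX=TP_j,\qquad \tilde X'K_jX=\tilde X'K_j\tilde X=P_j .
$$
In particular, $P_j\succ0$. Now multiply the identity $K_2-K_1=K_2XHX'K_1$ on the left by $X'$ and on the right by $X$, and then do the same with $\tilde X$. This gives
$$
P_2-P_1=T\,P_2HP_1,\qquad P_2-P_1=P_2HP_1 .
$$
Since $T\ge2$, it follows that $H=0$, a contradiction. ∎

**Proof of Theorem 1.** For feasible $\Omega$, let $Z=Q-U(\Omega)\succeq0$. By Proposition 3.1,
$$
\langle Q,\Omega\rangle=d+\langle Z,\Omega\rangle\ge d,
$$
with equality if and only if $\Omega Z=0$. For (i), it remains to show that exactly one feasible point has value $d$.

*Existence.* The set $\mathcal D=\{\Omega\succeq0:\langle Q,\Omega\rangle=d\}$ is compact and convex. We use the following consequence of Brouwer's theorem (Hartman and Stampacchia, 1966): if $f$ is a continuous map from a compact convex subset of a Euclidean space into that space, some point $x$ of the subset satisfies $\langle f(x),x'-x\rangle\le0$ for all $x'$ in the subset.

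Apply this to $\Omega\mapsto U(\Omega+\epsilon I)$, with $\epsilon>0$. We obtain $\Omega_\epsilon\in\mathcal D$ such that, for all $\Omega\in\mathcal D$,
$$
\langle U(\Omega_\epsilon+\epsilon I),\Omega\rangle\le\langle U(\Omega_\epsilon+\epsilon I),\Omega_\epsilon\rangle\le d .
$$
The last step uses $U\succeq0$ and Proposition 3.1. Taking $\Omega=d\,bb'/(b'Qb)$ for arbitrary $b\neq0$ shows that $U(\Omega_\epsilon+\epsilon I)\preceq Q$. By Lemma A.2(i), any limit point of $\Omega_\epsilon$ as $\epsilon\to0$ belongs to $\mathcal C$. By continuity, it is feasible and has value $d$.

*Uniqueness.* If $\Omega_1$ and $\Omega_2$ are feasible with value $d$, then
$$
D(\Omega_1,\Omega_2)\le\langle Q,\Omega_2\rangle+\langle Q,\Omega_1\rangle-2d=0 .
$$
Hence $K(\Omega_1)=K(\Omega_2)$. By Lemma A.1(iv), the inner blocks of $\Omega_1$ and $\Omega_2$ agree. Lemma A.2(ii) then determines first the $\mathrm{IO}$ block and then the $\mathrm{OO}$ block.

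For (ii), equation (2.3) is equivalent to $\Omega_\theta(Q-U(\Omega_\theta))=0$. By (i), $\theta$ is therefore an admissible root if and only if $\Omega_\theta=\Omega(Q)$. Finally, $\theta\mapsto\Omega_\theta$ is a bijection onto the matrices of rank $m$ in $\mathcal C$. ∎

**Proof of Theorem 2.** By Lemma 2.1, $Q_0\succ0$ and $\theta_0$ is an admissible root at $Q_0$. Part (i) follows from Theorem 1.

If Assumption 2 fails, a nontrivial linear combination of the regressors is almost surely constant over $t$. Its value at $t=1$ is a linear function of the initial values and covariates. Add this combination to the right side of one equation of (2.1), and subtract its value from the corresponding effect. The parameter changes, the data do not, and Assumption 1 still holds. ∎

**Proof of Theorem 3(i).** Let $\Omega=\Omega(Q)$, $Z=Q-U(\Omega)$ and $\delta=\|Q-Q_0\|$. Both $\Omega$ and $\Omega_0$ have trace at most $2cd$. By Lemma A.2(i), both have leading block at least $I/(4c)$. They thus lie in a compact subset of $\mathcal C$ that depends only on $c,m,p,k$ and $T$. The constants in $\lesssim$ and $O(\cdot)$ depend only on these quantities.

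For a parameter value $\theta$, define
$$
A(\theta)=\big(\Sigma_0^{1/2}\Sigma^{-1}\Sigma_0^{1/2}\big)^{1/2}\Sigma_0^{-1/2}\Pi . \tag{B.2}
$$
Then $A(\theta)'A(\theta)=\Omega_\theta$ and $A(\theta_0)=A_0$. Put $A=A(\theta(Q))$ and $W=\Omega-A'A$. The matrix $W$ is positive semidefinite, being a Schur complement bordered by zeros in its first $m$ rows and columns. Also, $AZ=0$ and $A_0Z_0=0$. Write
$$
\mathbf C=\mathbf A\mathbf A_0^{-1}=\sum_{j=0}^{T-1}L^j\otimes C_j .
$$
By (B.2), $C_0$ is symmetric positive definite.

*Step 1: the basic inequality.* Let $e=D(\Omega,\Omega_0)^{1/2}$, which is bounded. From $\langle Z,\Omega\rangle=\langle Z_0,\Omega_0\rangle=0$ and Proposition 3.1,
$$
e^2+\langle Z,\Omega_0\rangle+\langle Z_0,\Omega\rangle=\langle Q-Q_0,\Omega_0-\Omega\rangle\le\delta\,\|\Omega-\Omega_0\|. \tag{B.3}
$$
All three terms on the left are nonnegative.

*Step 2: the form of $\mathbf C$.* Let $\tilde K=\mathbf A_0^{-1\prime}K(\Omega)\mathbf A_0^{-1}$. By (B.1), $e=\|M(\tilde K-I)\tilde K^{-1/2}\|$. Lemma A.3 then gives a symmetric $H$ such that
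$$
\tilde K=I+\iota\iota'\otimes H+O(e). \tag{B.4}
$$
By Lemma A.1(iv),
$$
\tilde K-L'\tilde KL=(C_{T-1},\dots,C_0)'(C_{T-1},\dots,C_0)+\tilde W,
$$
where $\tilde W=\mathbf A_0^{-1\prime}E_T'WE_T\mathbf A_0^{-1}\succeq0$. The last block row and column of $\tilde W$ are zero.

Substitute (B.4) on the left, using $I-L'L=e_Te_T'$ and $L'\iota=\iota-e_T$. Comparing blocks gives, for $1\le j\le T-1$,
$$
C_0^2=I+H+O(e),\qquad C_j'C_0=H+O(e),\qquad C_j'C_j+\tilde W_{T-j,T-j}=O(e).
$$
The third relation gives $\|C_j\|^2\lesssim e$, and the second then gives $\|H\|^2\lesssim e$. Since $C_0\succ0$, we have $\|C_0-I\|\le\|C_0^2-I\|$. The first relation therefore yields $C_0=I+H/2+O(e)$, and the second yields $C_j=H+O(e)$. Hence
$$
\mathbf C-I=R\otimes H+O(e),\qquad \tilde K^{-1}-I=-\iota\iota'\otimes H+O(e). \tag{B.5}
$$

Put $\xi=\|H\|+e+\delta$, which is bounded. By (B.4) and Lemma A.1(iv), the inner block of $\Omega-\Omega_0$ is $O(\xi)$. By Lemma A.2(ii), so are the other blocks. Thus
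$$
\|\Omega-\Omega_0\|+\|A-A_0\|\lesssim\xi,\qquad e^2+\langle Z,\Omega_0\rangle+\langle Z_0,\Omega\rangle\lesssim\delta\xi, \tag{B.6}
$$
where the second bound comes from (B.3).

*Step 3: a cubic bound on $H$.* Let $G=A-A_0$. Since $AZ=0$ and $A_0Z_0=0$,
$$
G(Z_0-Z)G'=AZ_0A'-A_0ZA_0' .
$$
The two matrices on the right are positive semidefinite, with traces at most $\langle Z_0,\Omega\rangle$ and $\langle Z,\Omega_0\rangle$. Moreover, $Z_0-Z=U(\Omega)-U(\Omega_0)-(Q-Q_0)$. By (B.6),
$$
\|G\,(U(\Omega)-U(\Omega_0))\,G'\|\lesssim\delta\xi .
$$
On the other hand, Lemma A.1(iii) and (B.5) give
$$
\begin{aligned}
G\,(U(\Omega)-U(\Omega_0))\,G'&=\sum_{s,t}M_{st}\big[(\mathbf C-I)(\tilde K^{-1}-I)(\mathbf C-I)'\big]_{st}\\
&=-\|MR\iota\|^2H^3+O(\xi^2e).
\end{aligned}
$$
The entries of $R\iota$ are $t-\frac12$, so $\|MR\iota\|^2=T(T^2-1)/12>0$. Since $H$ is symmetric, it follows that $\|H\|^3\lesssim\delta\xi+\xi^2e$.

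*Step 4: conclusion.* We also have $e^3\le\xi^2e$ and $\delta^3\lesssim\delta\xi$, so $\xi^3\lesssim\delta\xi+\xi^2e$. Because $\xi$ is bounded, (B.6) gives $e\lesssim\delta^{1/2}$. Hence $\xi^2\lesssim\delta+\xi\delta^{1/2}$, and so $\xi\lesssim\delta^{1/2}$.

The first claim now follows from (B.6), because the parameter is a smooth function of $\Omega$ on $\mathcal C$. The second follows from Markov's inequality and $\mathrm E\|\hat Q-Q_0\|^2\le c/N$. ∎

**Proof of Theorem 3(ii).** For small $\tau\ge0$, consider the Gaussian model with
$$
\Phi_1=\Sigma=(1-\tau)I_m,\qquad \Phi_2=\dots=\Phi_p=0,\qquad B=0,\qquad \alpha_i\sim\mathrm N(0,\tau I_m),\qquad y_{i0}=0 .
$$
Let the earlier initial values and the covariates be standard normal, and let all these ingredients be independent.

At $\tau=0$, suppose $b'(w_{i2}-w_{i1})=0$ almost surely. The covariate coefficients in $b$ must vanish. So must those of lags $p,p-1,\dots,2$ in turn, because lag $j$ brings in the independent variable $y_{i,1-j}$. What remains is a linear combination of $\varepsilon_{i2}$ and $\varepsilon_{i1}$, so $b=0$. Thus $Q_0\succ0$ at $\tau=0$. By continuity, the models with small $\tau$ belong to $\mathcal P_c$ for large $c$.

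Only the distribution of $(y_{it}-y_{i,t-1})_{t=1}^T$ depends on $\tau$. It is centered Gaussian, with covariance matrix $\{F_\tau((1-\tau)I+\tau\iota\iota')F_\tau'\}\otimes I_m$, where
$$
F_\tau=(I-L)(I-(1-\tau)L)^{-1}=I-\tau(R-\tfrac12I)+O(\tau^2).
$$
Since $R+R'=\iota\iota'$, the terms of order $\tau$ cancel, and the covariance matrix is $I+O(\tau^2)$. The Kullback–Leibler divergence between the $N$-samples at $\tau$ and at $0$ is therefore $O(N\tau^4)$.

Take $\tau=2aN^{-1/4}$, with $a$ small. By Pinsker's inequality, the total variation distance between the two samples is at most $1/2$. The two parameter values are at least $\tau$ apart. Any estimator therefore errs by at least $\tau/2$ with probability at least $1/4$ under one of the two models. ∎

**Proof of Theorem 4.** (i) The map (B.2) is a diffeomorphism onto an open subset of the linear space
$$
\mathcal T=\{G\in\mathbb R^{m\times n}:G^{(0)}\Sigma_0^{1/2}\text{ is symmetric}\}.
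$$
Let $\psi(A)=A(Q_0-U(A'A))$. Then $\psi(A(\theta))$ is the image of $s(\theta,Q_0)$ under an injective linear map that depends smoothly on $\theta$, and both vanish at $\theta_0$. Hence $\mathcal J_0$ is singular if and only if the derivative $\dot\psi$ at $A_0$ annihilates some nonzero $G\in\mathcal T$.

For any $m\times n$ matrix $G_1$, Lemma A.1(iii) gives
$$
\langle G_1,\psi(A)\rangle=\operatorname{tr}(G_1Q_0A')-\operatorname{tr}(M\mathbf G_1\mathbf A^{-1}).
$$
Put $F=\mathbf G\mathbf A_0^{-1}$ and $F_1=\mathbf G_1\mathbf A_0^{-1}$. Differentiating and using $Q_0=U(\Omega_0)+Z_0$,
$$
\langle G_1,\dot\psi(G)\rangle=\operatorname{tr}(G_1Z_0G')+\operatorname{tr}\big(MF_1(F+F')\big).
$$
By Lemma A.1(v), at $G_1=G$ this equals
$$
\mathcal Q(G)=\operatorname{tr}(GZ_0G')+\tfrac12\|M(F+F')\|^2 . \tag{B.7}
$$
The last two displays show that $\dot\psi(G)=0$ if and only if $\mathcal Q(G)=0$. For $G\in\mathcal T$, the diagonal block of $F$ is symmetric. By Lemma A.3, $\mathcal Q(G)=0$ then means that $GZ_0=0$ and $F=R\otimes H$ for some symmetric $H$.

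Suppose that such a $G\ne0$ exists. If $H=0$, the inner columns of $G$ vanish, and $GZ_0=0$ gives $G_{\cdot\mathrm O}Q_{0,\mathrm{OO}}=0$, so that $G=0$. Hence $H\ne0$. Let $\bar G=G+HA_0/2$. Then $\bar GZ_0=0$ and $\bar{\mathbf G}\mathbf A_0^{-1}=(I-L)^{-1}\otimes H$. In the notation of the proof of Lemma 2.1, $\bar Gg_t$ is almost surely constant in $t$, and
$$
\bar GE_tu=H\Sigma_0^{-1/2}(\varepsilon_1+\dots+\varepsilon_t).
$$
A row of $\bar G$ corresponding to a nonzero row of $H$ violates Assumption 3.

Conversely, suppose $(b,v)$ violates Assumption 3. The $g_t$ are uncorrelated with the errors, so separately
$$
b'(g_t-g_{t-1})=0,\qquad b'(E_t-E_{t-1})u=v'\varepsilon_t\qquad(t=2,\dots,T).
$$
By the Toeplitz structure, $b'E_tu=\sum_{j<t}\gamma_j'\varepsilon_{t-j}$ for some vectors $\gamma_j$. The equation at $t=T$ forces $\gamma_j=v$ for all $j\le T-1$. Hence
$$
b'Z_0=0,\qquad b'E_tu=v'(\varepsilon_1+\dots+\varepsilon_t)\quad(t=1,\dots,T). \tag{B.8}
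$$
With $a=\Sigma_0^{1/2}v$, the matrix $G=ab'-aa'A_0/2$ has $GZ_0=0$ and $F=R\otimes aa'\ne0$. It belongs to $\mathcal T$, and $\mathcal Q(G)=0$.

(ii) By (i), $\mathcal Q$ is positive definite on $\mathcal T$. Return to the proof of Theorem 3(i), allowing the constants to depend on the model, and apply (B.7) to $G=A-A_0\in\mathcal T$.

Here $F=\mathbf C-I$, so (B.5) gives $\|M(F+F')\|\lesssim e$. Also, $\operatorname{tr}(GZ_0G')\le\langle Z_0,\Omega\rangle$. By (B.6), $\|G\|^2\lesssim\delta\xi$. Since $\|H\|\lesssim\|C_1\|+e\lesssim\|G\|+e$, we obtain $\xi^2\lesssim\delta\xi+\delta^2$, and hence $\xi\lesssim\delta$. Thus $\hat\theta-\theta_0=O_p(N^{-1/2})$.

The function $s$ is smooth in $\theta$ and affine in $Q$. A Taylor expansion therefore gives
$$
\tilde\theta-\theta_0=-\mathcal J_0^{-1}s(\theta_0,\hat Q)+o_p(N^{-1/2}).
$$
Finally, $s(\theta_0,\hat Q)$ is the average of the i.i.d. mean zero vectors $s(\theta_0,Q_i)$, so the central limit theorem applies.

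(iii) Suppose $\operatorname{rank}Z_0=n-m$ and $(b,v)$ violates Assumption 3. By (B.8), $b'=a'\Pi_0$ for some $a$. Then $a'(\varepsilon_2-\varepsilon_1)=v'\varepsilon_2$, which forces $a=v=0$, a contradiction.

Next, (B.6) and Step 4 above show that $\Omega(\hat Q)\to_p\Omega_0$. Hence $\hat Q-U(\Omega(\hat Q))\to_pZ_0$, and this matrix has rank at least $n-m$ with probability tending to one. On that event, Theorem 1 shows that $\Omega(\hat Q)$ has rank $m$ and that $s(\hat\theta,\hat Q)=0$. ∎

**Proof of Proposition 4.1.** Suppose $(b,v)$ violates Assumption 3. Let $b(z)=\sum_{j=0}^pb_j'z^j$, where $b_j$ is the block of $b$ at lag $j$. By (B.8),
$$
b(z)\equiv v'\Phi(z)/(1-z)\pmod{z^T}.
$$
Since $p+1<T$, comparing the coefficients of $z^{p+1}$ gives $v'\Phi(1)=0$. This proves the first claim, and it shows that $(1-z)b(z)=v'\Phi(z)$ exactly.

If $k=0$, then $b'(w_{it}-w_{i,t-1})=v'(\alpha_i+\varepsilon_{it})$, so $v'\alpha_i=0$. Conversely, if $v'\Phi(1)=0$ and $v'\alpha_i=0$, the coefficients of the polynomial $v'\Phi(z)/(1-z)$ give a vector $b$ that violates Assumption 3. ∎

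**Proof of Theorem 5.** *Step 1: the designs.* Let the errors and $\nu_1,\dots,\nu_4$ be independent standard normal, let $\cos\omega=1/4$, and let $\kappa>0$. Put
$$
f_t=\kappa(\nu_1\cos\omega t+\nu_2\sin\omega t),\qquad \chi_t=f_t+\tfrac12f_{t-2}.
$$
In both cases set $y_{-1}=f_{-1}$ and $y_0=f_0$.

- In case (a), take $\rho_0=(0,-\frac12)'$, $B=1$, $x_t=\chi_t$ and $\alpha=0$.
- In case (b), take $\rho_0=(0,-\frac12,0,\dots,0,\frac14)'$, $y_{-2}=\kappa\nu_3$, $\alpha=-\kappa\nu_4/4$, and $y_{t-p}=4\chi_t+\kappa\nu_4$ for $t=1,\dots,T$.

Both models are stable, and in both $y_t=f_t+u_t$ for $t\ge1$. By Lemma 2.1, at $Q=Q_0$,
$$
q(\rho)=q^0(\rho)+\kappa^2r(\rho-\rho_0),\qquad q^0(\rho)=\Big\|M\Big(I-\sum_j\rho_jL^j\Big)\big(I+\tfrac12L^2\big)^{-1}\Big\|^2,
$$
where $r$ is a positive semidefinite quadratic form that does not depend on $\kappa$.

We claim that the null space of $r$ is a line. In case (a), $r(\eta)=0$ if and only if, for some $\beta$, the sinusoid $\eta_1f_{t-1}+\eta_2f_{t-2}+\beta\chi_t$ is almost surely constant in $t$. For $T\ge3$ it must then vanish. This means that $\beta+\eta_1z+(\eta_2+\beta/2)z^2$ is a multiple of $2-z+2z^2$. The null space is thus spanned by $\eta^*=(1,-1)'$.

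In case (b), $r(\eta)=0$ if and only if the coefficient of each of $\nu_1,\dots,\nu_4$ in $\sum_j\eta_jy_{t-j}$ is constant in $t$. For $\nu_3$, this says that $\eta_3=\dots=\eta_{T+2}=\gamma$, say. For $\nu_4$, it says that $(T-t)\gamma+\eta_p$ is constant, so $\gamma=0$. For $\nu_1$ and $\nu_2$, we are then back in case (a), with $\beta=4\eta_p$. The null space is spanned by $\eta^*=(1,-1,0,\dots,0,-\frac12)'$.

In both cases $\eta^*$ has nonzero inner coordinates, and the covariate in case (a) varies over time. The argument for Lemma 2.1(ii) therefore shows that Assumption 2 holds.

*Step 2: the criterion along the line.* Let $\rho(\tau)=\rho_0+\tau\eta^*$. On this line, $q$ and $h$ do not depend on $\kappa$. They are the same in both cases, because $L^p=0$ in case (b).

We have $q^0(\rho(\tau))=\|M(I-\tau\varphi(L))\|^2$, where $\varphi(z)=(z-z^2)/(1+z^2/2)$. The coefficients of $\varphi$ decay geometrically, and their squares sum to $8/3$. As $T\to\infty$, the quadratic polynomial $q^0(\rho(\tau))/T$ thus converges coefficientwise to $1+8\tau^2/3$. This limit is at most $1.96$ on $\mathcal I=[0.55,0.6]$. Hence, for large $T$,
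$$
\max_{\tau\in\mathcal I}q^0(\rho(\tau))<2\min_{\tau\in\mathbb R}q^0(\rho(\tau)). \tag{B.9}
$$

For $\tau\in\mathcal I$, factor $1-\tau z+(\frac12+\tau)z^2=(1-\lambda z)(1-\bar\lambda z)$, with $\operatorname{Im}\lambda>0$. Then $|\lambda|^2=\frac12+\tau\ge1.05$. Also, $\cos\arg\lambda=\tau/(2\sqrt{1/2+\tau})$ is strictly increasing in $\tau$. Since $\operatorname{tr}(ML^j)=-(1-j/T)$ for $1\le j<T$,
$$
h(\rho(\tau))=2\operatorname{Re}\sum_{j=1}^{T-1}\Big(1-\frac jT\Big)\frac{\lambda^j}{j}=\frac2{T^2}\operatorname{Re}\Big[\lambda^T\sum_{j=1}^{T-1}\frac{T}{T-j}\,j\lambda^{-j}\Big].
$$
Because $T/(T-j)\le j+1$, the last sum converges uniformly on $\mathcal I$ to $\lambda/(\lambda-1)^2\ne0$.

As $\tau$ crosses $\mathcal I$, the argument of $\lambda^{T+1}/(\lambda-1)^2$ changes by an amount of order $T$. The other term in (5.1) is $O(T\log T)$ on $\mathcal I$, and $|l_{\mathrm a}(\rho_0)|=O(T\log T)$. So there are constants $c_0,c_1>0$ such that, for large $T$, we can find $\tau_0<\dots<\tau_{2\ell}$ in $\mathcal I$, with $\ell\ge c_0T$, satisfying
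$$
l_{\mathrm a}(\rho(\tau_j))\ge\exp(c_1T)>l_{\mathrm a}(\rho_0)\quad(j\text{ odd}),\qquad l_{\mathrm a}(\rho(\tau_j))<0\quad(j\text{ even}).
$$

*Step 3: from the line to the whole space.* Fix such a $T$ and an odd $j$. Consider the cylinder
$$
\mathcal S_j=\{\rho(\tau)+v:\ \tau_{j-1}\le\tau\le\tau_{j+1},\ v\perp\eta^*,\ \|v\|\le1\}.
$$
Let $l^*$ be the maximum of $l_{\mathrm a}$ on its axis, and let $\rho_\kappa$ be any maximizer of $l_{\mathrm a}$ over $\mathcal S_j$. Since $l_{\mathrm a}(\rho_\kappa)\ge l^*$ and $h$ is bounded on $\mathcal S_j$, the quantity $\kappa^2r(\rho_\kappa-\rho_0)$ stays bounded as $\kappa\to\infty$.

Along a subsequence, this quantity converges to some $\zeta\ge0$, and $\rho_\kappa$ converges to a point $\rho^*$, which must lie on the axis. Then
$$
l^*\le h(\rho^*)-\tfrac{T-1}2\log\big(q^0(\rho^*)+\zeta\big)\le l^* .
$$
Hence $\zeta=0$, and $\rho^*$ maximizes $l_{\mathrm a}$ on the axis. By Step 2, it is not an endpoint. Also, $q(\rho_\kappa)\to q^0(\rho^*)$.

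Finally, $\min q\to\min_\tau q^0(\rho(\tau))$ as $\kappa\to\infty$. Indeed, $q^0(\rho)+r(\rho-\rho_0)$ is coercive, so the minimizers of $q$ stay bounded, and their limit points lie on the line. Together with (B.9), this shows that for large $\kappa$ every maximizer over $\mathcal S_j$ lies in the interior of both $\mathcal S_j$ and $\mathcal E$. The $\ell$ cylinders have disjoint interiors, which proves the claim for $Q_0$.

As $\hat Q\to Q_0$, the function $l_{\mathrm a}$ converges uniformly on compact sets, and $\min q$ converges. With probability tending to one, the sample maximizers over the cylinders are therefore interior to the cylinders and to the sample ellipsoid. Their values exceed all values of the sample criterion in a fixed neighborhood of $\rho_0$. The highest local maximum in the ellipsoid thus lies outside that neighborhood. ∎
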